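\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\lib}{\mathrm{lib}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\ii}{\sqrt{-1}\,}

\begin{document}

\title[Matrix liberation at infinite time]{Matrix liberation at infinite time: \\ Short proofs of Ueda's contraction principle and minimizer theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ueda showed that large deviation bounds for the matrix liberation process pass to matrices conjugated by independent Haar unitaries, and that the resulting rate function vanishes only at the free product state. We give short proofs of both results. The first follows from Girsanov's theorem applied to two opposite drifts. The second follows from a single moment estimate and the fact that commutators have trace zero. Both proofs give explicit constants.
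\end{abstract}

\maketitle

\section{Introduction}

Mutual information has two counterparts in free probability. Voiculescu's \cite{V} is built on the liberation process, which conjugates given algebras by free unitary Brownian motions. The other is the negative of the orbital free entropy $\chi_\orb$ of Hiai, Miyamoto and Ueda \cite{HMU,U0}, which is built on conjugation of matrices by Haar unitaries. To compare them, Ueda \cite{U1} introduced the matrix liberation process. Adapting the method of Biane, Capitaine and Guionnet \cite{BCG}, he proved a large deviation upper bound for it, with a rate function $I^\lib_{\sigma_0}$.

The main result of his next paper \cite{U2} concerns time $T=\infty$ and has two parts. First, every large deviation upper or lower bound for the matrix liberation process induces one for the Haar model \cite[Proposition 4.2, Corollary 4.3]{U2}. Second, the rate function $J^\lib_{\sigma_0}$ induced by $I^\lib_{\sigma_0}$ vanishes exactly at the free product of the initial marginals, and so does its variant $J^\lib_{\sigma_0,\infty}$ \cite[Theorem 5.3]{U2}. The recent sequel \cite{U3} studies the rate functions on path space and a weak lower bound. We know of no proof of either part other than the original one.

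In \cite{U2} each part rests on one laborious lemma. For the first part it is a heat kernel asymptotic \cite[Lemma 2.1]{U2}. Its proof combines the Li--Yau inequality \cite{LY}, the L\'evy--Ma\"ida formula for the free energy beyond the Douglas--Kazakov transition \cite{LM}, and expansions of elliptic integrals. For the second part it is the decay of a conditioned cyclic derivative \cite[Lemma 5.2]{U2}, proved by a recursive case analysis of the cancellations between the two ends of a word. The purpose of this note is to prove both parts, in full generality, without these ingredients.

In section 2, we compare the heat kernel measure with the Haar measure for every $N$ and $T$. The argument uses Girsanov's theorem and the Cauchy--Schwarz inequality, and does not even require the existence of a density. Dimension-free Harnack inequalities are due to Wang \cite{W}, and their proof by a change of drift to Arnaudon, Thalmaier and Wang \cite{ATW}; see \cite{DG} for Lie groups. Our inequality \eqref{three} is an integrated form of Hamilton's matrix Harnack estimate \cite{H}, and pairing opposite shifts is a familiar device for Gaussians on lattices (cf.\ \cite{Ba}). Thus the estimate is of a known type. Our point is that it has a very short proof and is all that is needed here.

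In section 3, we recall the definitions of \cite{U2} and deduce the first part (Proposition \ref{P-contr} and Corollary \ref{C-upper}). This routine deduction is essentially that of \cite{U2}.

In section 4, we prove the second part (Theorem \ref{T-min}). We keep, and reprove, the centering estimate behind \cite[Lemma 5.1]{U2} and the scaling of test polynomials from \cite[section 5]{U1}. Pairing a cyclic derivative with an element $y$ amounts to replacing one letter $a$ of the word by $[a,y]$; this identity is used for another purpose in \cite[section 8]{U2}. Our observation is that $[a,y]$ is automatically centered. Hence the centering estimate controls the derivative as well, and no cases arise.

Besides textbook facts, we use only the basic properties of free unitary Brownian motion listed below. The upper bound of \cite{U1} enters only in Corollary \ref{C-upper}, where it verifies the hypothesis of Proposition \ref{P-contr}, just as in \cite{U2}. We do not discuss the further material in sections 3 and 6--8 of \cite{U2}.

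\subsection*{Glossary}
\begin{itemize}
\item $M_N^{sa}$ is the space of self-adjoint $N\times N$ matrices, $\mathrm{Tr}_N$ is the trace, and $\mathrm{tr}_N=N^{-1}\mathrm{Tr}_N$. The Haar probability measure of $\mathrm U(N)$ is $\nu_N$.
\item $\|\cdot\|_\infty$ is the operator norm. In a tracial $W^*$-probability space $(\mathcal M,\varphi)$ we put $\|a\|_p=\varphi(|a|^p)^{1/p}$, and call $a$ \emph{centered} if $\varphi(a)=0$. Recall that $\|bac\|_1\le\|b\|_\infty\|a\|_1\|c\|_\infty$ and $\|a\|_\infty=\sup\{|\varphi(ay)| \mid y\in\mathcal M,\ \|y\|_1\le1\}$.
\item A (left) free unitary Brownian motion $v(t)$ satisfies $v(0)=1$ and $\varphi(v(t))=e^{-t/2}$. For each $s\geq0$, the process $t\mapsto v(s+t)v(s)^*$ is again a free unitary Brownian motion, and it is $*$-free from $\{v(r)\}_{r\le s}$. See \cite{Bi}.
\item Probability measures $\mu_N$ satisfy the \emph{upper bound} with rate function $I$ if $\varlimsup_N N^{-2}\log\mu_N(F)\le-\inf_F I$ for all closed $F$. They satisfy the \emph{lower bound} if $\varliminf_N N^{-2}\log\mu_N(O)\ge-\inf_O I$ for all open $O$. We set $\inf\emptyset=+\infty$.
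\end{itemize}

\section{Comparison of the heat kernel and Haar measures on $\mathrm U(N)$}

Give $M_N^{sa}$ the inner product $\langle X,Y\rangle=N\,\mathrm{Tr}_N(XY)$, with norm $|\cdot|$, and let $H$ be a standard Brownian motion in this Euclidean space. The unitary Brownian motion of \cite{U1,U2} solves
\begin{equation}\label{sde}
dU(t)=\ii dH(t)\,U(t)-\tfrac12U(t)\,dt,\qquad U(0)=I_N.
\end{equation}
This equation is linear, so its solution is unique in law. Fix $T>0$ and let $\nu_{N,T}$ be the law of $U(T)$.

We use Girsanov's theorem in the following form \cite[section 3.5]{KS}. If $h$ is a bounded, continuous, adapted process in $M_N^{sa}$, then $Z=\exp(\int_0^T\langle h,dH\rangle-\frac12\int_0^T|h|^2dt)$ has mean $1$, and $H(t)-\int_0^th(s)\,ds$, $0\le t\le T$, is a standard Brownian motion under $Z\,d\mathbb P$.

Given $X\in M_N^{sa}$, put $h(t)=T^{-1}U(t)XU(t)^*$, and let $Z_\pm$ be the densities associated with $\pm h$. Since $|h(t)|=|X|/T$, we have
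\[
Z_+Z_-=e^{-|X|^2/T}.
\]
By the product rule, the processes $V_\pm(t)=U(t)e^{\mp\ii tX/T}$ satisfy
\[
dV_\pm=\ii(dH\mp h\,dt)\,V_\pm-\tfrac12V_\pm\,dt,\qquad V_\pm(0)=I_N .
\]
Thus $V_\pm(T)$ has law $\nu_{N,T}$ under $Z_\pm\,d\mathbb P$. In other words,
\[
\mathbb E[Z_\pm\mathbf 1_B(U(T))]=\nu_{N,T}(Be^{\mp\ii X})
\]
for every Borel set $B\subset\mathrm U(N)$. The Cauchy--Schwarz inequality for $\mathbb E[\sqrt{Z_+}\sqrt{Z_-}\,\mathbf 1_B(U(T))]$ now gives
\begin{equation}\label{three}
\nu_{N,T}(B)^2\le e^{|X|^2/T}\,\nu_{N,T}(Be^{\ii X})\,\nu_{N,T}(Be^{-\ii X}).
\end{equation}

Fix a Borel set $A$ and put $f(g)=\nu_{N,T}(Ag)\in[0,1]$. For any $g,g'\in\mathrm U(N)$ we can write $g'=ge^{\ii X}$ with $\|X\|_\infty\le\pi$, and then $|X|^2\le\pi^2N^2$. So \eqref{three} with $B=Ag$ yields $f(g)^2\le e^{\pi^2N^2/T}f(g')\sup f$. As $g$ and $g'$ are arbitrary,
\[
\sup f\le e^{\pi^2N^2/T}\inf f .
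\]
We have $\nu_{N,T}(A)=f(I_N)$ and, by Fubini's theorem, $\nu_N(A)=\int f\,d\nu_N$. Both numbers lie between $\inf f$ and $\sup f$. This proves the following lemma.

\begin{lemma}\label{L-heat}
For all $N\ge1$ and $T>0$,
\[
e^{-\pi^2N^2/T}\,\nu_N\le\nu_{N,T}\le e^{\pi^2N^2/T}\,\nu_N .
\]
\end{lemma}

For the heat kernel $p_{N,T}=d\nu_{N,T}/d\nu_N$ this reads $N^{-2}|\log p_{N,T}|\le\pi^2/T$, which contains \cite[Lemma 2.1]{U2}.

\section{From the matrix liberation process to orbital free entropy}

The definitions in this section are those of \cite[sections 3 and 4]{U2}, in lighter notation.

\subsection{Algebras and tracial states}
Fix $n\ge1$ and $R>0$. The index $i$ runs over $1,\dots,n+1$, and for each $i$ the index $j$ runs over a finite or countable set. Let $\mathcal A$ be the universal unital $C^*$-algebra on self-adjoint generators $x_{ij}$ of norm at most $R$. Let $\mathcal P\subset\mathcal A$ be the algebra of polynomials, and $\mathcal P_i$ the algebra of polynomials in the $x_{ij}$ with $i$ fixed. The tracial states of $\mathcal A$ form a weak$^*$ compact Hausdorff space $\mathcal S$.

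Define $\mathcal B$ in the same way from generators $x_{ij}(t)$, $t\ge0$, and let $\mathcal W\subset\mathcal B$ be its algebra of polynomials. Let $\mathcal T$ be the set of tracial states of $\mathcal B$ whose mixed moments are continuous in the time variables. Convergence in $\mathcal T$ means that each mixed moment converges uniformly on bounded sets of times. The homomorphism $\pi_T:\mathcal A\to\mathcal B$, $x_{ij}\mapsto x_{ij}(T)$, induces a continuous map $\pi_T^*:\mathcal T\to\mathcal S$, $\tau\mapsto\tau\circ\pi_T$.

\subsection{Liberation after time $s$}
Let $\tilde{\mathcal B}$ be obtained from $\mathcal B$ by freely adjoining unitaries $v_i(t)$, $i\le n$, $t\ge0$, with $v_i(0)=1$. We always put $v_{n+1}(t)=1$. Extend $\tau\in\mathcal T$ to the tracial state $\tilde\tau$ of $\tilde{\mathcal B}$ under which $v_1,\dots,v_n$ are free unitary Brownian motions and $\mathcal B,v_1,\dots,v_n$ are $*$-free. Let $\mathcal N(\tau)\subset\mathcal M(\tau)$ be the von Neumann algebras generated by $\mathcal B\subset\tilde{\mathcal B}$ in the GNS representation of $\tilde\tau$, and let $E_{\mathcal N(\tau)}$ be the trace-preserving conditional expectation. We omit the representation from the notation.

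The endomorphism $\Pi^s$ of $\tilde{\mathcal B}$ fixes all $v_i(t)$ and $x_{n+1\,j}(t)$, and satisfies
\[
\Pi^s(x_{ij}(t))=v_i((t-s)\vee0)\,x_{ij}(s\wedge t)\,v_i((t-s)\vee0)^*\qquad(i\le n).
\]
Put $\tau^s=\tilde\tau\circ\Pi^s|_{\mathcal B}$ and $\tau^\infty=\tau$. Fix $\sigma_0\in\mathcal S$. Composing it with $x_{ij}(t)\mapsto x_{ij}$ gives a constant process $\kappa\in\mathcal T$. The \emph{liberation process} started at $\sigma_0$ is $\sigma_0^\lib=\kappa^0$.

\subsection{Rate functions}
For $k\le n$ and $s\ge0$, let $\delta_s^{(k)}:\mathcal W\to\tilde{\mathcal B}\otimes_{\mathrm{alg}}\tilde{\mathcal B}$ be the derivation, for the bimodule structure $a(b\otimes c)d=ab\otimes cd$, given by
\[
\delta_s^{(k)}x_{ij}(t)=\delta_{i,k}\mathbf 1_{[0,t]}(s)\big(x_{ij}(t)v\otimes v^*-v\otimes v^*x_{ij}(t)\big),\qquad v=v_k(t-s).
\]
Let $\mathfrak D_s^{(k)}$ be $\delta_s^{(k)}$ followed by $a\otimes b\mapsto ba$. For $\tau\in\mathcal T$, $W\in\mathcal W$ and $0<t\le\infty$ put
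\begin{gather*}
G_s^{(k)}(W)=E_{\mathcal N(\tau)}\big(\Pi^s(\mathfrak D_s^{(k)}W)\big),\\
I^\lib_{\sigma_0,t}(\tau,W)=\tau^t(W)-\sigma_0^\lib(W)-\frac12\sum_{k=1}^n\int_0^t\|G_s^{(k)}(W)\|_2^2\,ds .
\end{gather*}
Ueda's two rate functions on $\mathcal T$ are
\[
I^\lib_{\sigma_0}(\tau)=\sup_{W=W^*,\ 0<t<\infty}I^\lib_{\sigma_0,t}(\tau,W),\qquad
I^\lib_{\sigma_0,\infty}(\tau)=\sup_{W=W^*}I^\lib_{\sigma_0,\infty}(\tau,W).
\]
Once $t$ exceeds all the times occurring in $W$, we have $I^\lib_{\sigma_0,t}(\tau,W)=I^\lib_{\sigma_0,\infty}(\tau,W)$. Since $W=0$ is allowed,
\begin{equation}\label{order}
0\le I^\lib_{\sigma_0,\infty}\le I^\lib_{\sigma_0}.
\end{equation}

For any $I:\mathcal T\to[0,+\infty]$ and $B\subset\mathcal S$ write $I[T;B]=\inf\{I(\tau)\mid\pi_T^*(\tau)\in B\}$, and define
\[
J_I^+(\sigma)=\sup_{O\ni\sigma}\varlimsup_{T\to\infty}I[T;O],\qquad
J_I^-(\sigma)=\sup_{O\ni\sigma}\varliminf_{T\to\infty}I[T;O].
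\]
Here and below $O$ runs over open subsets of $\mathcal S$. By monotonicity, any neighborhood basis gives the same values, in particular the moment neighborhoods used in \cite{U2}. Each set $\{J_I^\pm>c\}$ is a union of open sets. Hence $J_I^\pm$ have compact sublevel sets, that is, they are good rate functions. We write $J^\lib_{\sigma_0}$ and $J^\lib_{\sigma_0,\infty}$ for $J_I^+$ with $I=I^\lib_{\sigma_0}$ and $I=I^\lib_{\sigma_0,\infty}$, respectively.

\subsection{The two matrix models}
An \emph{approximating sequence} $\Xi$ for $\sigma_0$ consists of matrices $\xi_{ij}(N)\in M_N^{sa}$ of operator norm at most $R$ whose joint distribution under $\mathrm{tr}_N$ tends to $\sigma_0$. For $\mathbf U\in\mathrm U(N)^n$, let $\mathrm{tr}_{\mathbf U}^{\Xi(N)}\in\mathcal S$ be the joint distribution of the matrices $U_i\xi_{ij}(N)U_i^*$, where $U_{n+1}=I_N$. Let $\mu_N$ be the image of $\nu_N^{\otimes n}$ under $\mathbf U\mapsto\mathrm{tr}_{\mathbf U}^{\Xi(N)}$. Then
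\[
\chi_\orb(\sigma\,|\,\Xi)=\inf_{O\ni\sigma}\varlimsup_{N\to\infty}\frac1{N^2}\log\mu_N(O),\qquad
\chi_\orb(\sigma\,|\,\sigma_0)=\sup_\Xi\chi_\orb(\sigma\,|\,\Xi).
\]
We define $\underline\chi_\orb(\sigma\,|\,\Xi)$ with $\varliminf$ in place of $\varlimsup$.

The \emph{matrix liberation process} is the family $U_i(t)\xi_{ij}(N)U_i(t)^*$, where $U_1,\dots,U_n$ are independent solutions of \eqref{sde} and $U_{n+1}(t)=I_N$. Its joint distribution under $\mathrm{tr}_N$ is a random element $\tau_N$ of $\mathcal T$.

\subsection{Passage to infinite time}

\begin{proposition}\label{P-contr}
Let $\Xi$ be an approximating sequence for $\sigma_0$, and let $I:\mathcal T\to[0,+\infty]$.
\begin{itemize}
\item[(1)] If the laws of $\tau_N$ satisfy the upper bound with $I$, then the $\mu_N$ satisfy it with $J_I^+$, and $\chi_\orb(\,\cdot\,|\,\Xi)\le-J_I^+$.
\item[(2)] If the laws of $\tau_N$ satisfy the lower bound with $I$, then the $\mu_N$ satisfy it with $J_I^-$, and $\underline\chi_\orb(\,\cdot\,|\,\Xi)\ge-J_I^-$.
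\item[(3)] If they satisfy both bounds with $I$, then
\[
\chi_\orb(\,\cdot\,|\,\Xi)=\underline\chi_\orb(\,\cdot\,|\,\Xi)=-J_I^+=-J_I^-.
\]
If this hypothesis holds for every approximating sequence, the common value is $\chi_\orb(\,\cdot\,|\,\sigma_0)$.
\end{itemize}
\end{proposition}

\begin{proof}
The law of $\pi_T^*(\tau_N)$ is the image of $\nu_{N,T}^{\otimes n}$ under $\mathbf U\mapsto\mathrm{tr}_{\mathbf U}^{\Xi(N)}$. By Lemma \ref{L-heat},
\begin{equation}\label{compare}
e^{-n\pi^2N^2/T}\mu_N(B)\le\mathbb P(\pi_T^*(\tau_N)\in B)\le e^{n\pi^2N^2/T}\mu_N(B)
\end{equation}
for every Borel set $B\subset\mathcal S$ and every $T>0$.

(1) Let $c<J_I^+(\sigma)$. Choose an open $O\ni\sigma$ with $\varlimsup_TI[T;O]>c$, and an open $O'\ni\sigma$ whose closure lies in $O$. Apply the hypothesis to the closed set $(\pi_T^*)^{-1}(\overline{O'})$. With \eqref{compare} this gives
\[
\varlimsup_{N\to\infty}\frac1{N^2}\log\mu_N(O')\le\inf_{T>0}\Big(\frac{n\pi^2}T-I[T;O]\Big)\le-c .
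\]
Hence $\chi_\orb(\sigma\,|\,\Xi)\le-J_I^+(\sigma)$. If $F$ is closed and $c<\inf_FJ_I^+$, then finitely many such sets $O'$ cover the compact set $F$. So $\varlimsup_NN^{-2}\log\mu_N(F)\le-c$, which proves the upper bound.

(2) For every open $O$ and every $\sigma\in O$, the hypothesis and \eqref{compare} give
\[
\varliminf_{N\to\infty}\frac1{N^2}\log\mu_N(O)\ge\sup_{T>0}\Big(-\frac{n\pi^2}T-I[T;O]\Big)\ge-J_I^-(\sigma).
\]
Both assertions follow.

(3) By (1), (2) and $J_I^-\le J_I^+$, we have
\[
-J_I^-\le\underline\chi_\orb(\,\cdot\,|\,\Xi)\le\chi_\orb(\,\cdot\,|\,\Xi)\le-J_I^+\le-J_I^-.
\]
For the last assertion take the supremum over $\Xi$.
\end{proof}

For every approximating sequence for $\sigma_0$, the laws of $\tau_N$ satisfy the upper bound with $I^\lib_{\sigma_0}$. This is \cite[Theorem 5.8]{U1}; see \cite[section 1]{U2} for countably many $j$. Part (1) therefore has the following consequence.

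\begin{corollary}\label{C-upper}
The $\mu_N$ satisfy the upper bound with $J^\lib_{\sigma_0}$, and $\chi_\orb(\sigma\,|\,\sigma_0)\le-J^\lib_{\sigma_0}(\sigma)$ for all $\sigma\in\mathcal S$.
\end{corollary}

\section{The unique zero of $J^\lib_{\sigma_0}$ and $J^\lib_{\sigma_0,\infty}$}

In this section $\sigma_0\in\mathcal S$ is arbitrary; it need not have an approximating sequence. A \emph{reduced word} is a product $P=Q_1\cdots Q_m$, $m\ge1$, with
\[
0\ne Q_\ell\in\mathcal P_{i_\ell},\qquad\sigma_0(Q_\ell)=0,\qquad i_\ell\ne i_{\ell+1}.
\]
To such a factorization we attach the constant
\[
K(P)=m\,2^m\prod_{\ell=1}^m\|Q_\ell\|_\infty .
\]
The adjoint $P^*$ is a reduced word with the same constant. The reduced words and $1$ span $\mathcal P$, as one sees by centering the factors of a product and inducting on its length. Let $\sigma_0^\fr\in\mathcal S$ be the free product state, which agrees with $\sigma_0$ on each $\mathcal P_i$ and makes the $\mathcal P_i$ free. It is thus the only state that vanishes on all reduced words.

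We begin with the centering estimate, in which one letter is measured in the $1$-norm.

\begin{lemma}\label{L-center}
Let $\tau\in\mathcal T$ and $t\ge0$, and write $v_i=v_i(t)$. Let $a_1,\dots,a_m\in\mathcal N(\tau)$ be centered, and let $i_1,\dots,i_m\in\{1,\dots,n+1\}$ satisfy $i_p\ne i_{p+1}$ for $p<m$. Then, for every $\ell$,
\[
\big|\tilde\tau\big((v_{i_1}a_1v_{i_1}^*)\cdots(v_{i_m}a_mv_{i_m}^*)\big)\big|
\le2^{m-1}e^{-t/2}\,\|a_\ell\|_1\prod_{p\ne\ell}\|a_p\|_\infty .
\]
\end{lemma}

\begin{proof}
Put $w=v_{i_m}^*v_{i_1}$, and for $p<m$ put $w_p=v_{i_p}^*v_{i_{p+1}}$ and $c_p=\tilde\tau(w_p)$. By freeness, $c_p$ equals $e^{-t/2}$ or $e^{-t}$. Since $\mathcal N(\tau)$ is free from the $*$-algebra generated by the $v_i$,
\[
\tilde\tau\big(a_1(w_1-c_1)a_2\cdots(w_{m-1}-c_{m-1})a_m\,w\big)=0 .
\]
Indeed, splitting $w$ into a scalar and a centered element leaves two alternating products of centered elements. Now expand the brackets. The term containing no $c_p$ is the trace to be estimated. Each of the other $2^{m-1}-1$ terms is a scalar of modulus at most $e^{-t/2}$ times the trace of a product of $a_1,\dots,a_m$ and unitaries. Such a trace has modulus at most $\|a_\ell\|_1\prod_{p\ne\ell}\|a_p\|_\infty$.
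\end{proof}

Applied to the constant process $\kappa$, the lemma gives
\begin{equation}\label{libdecay}
|\sigma_0^\lib(\pi_T(P))|\le K(P)\,e^{-T/2}
\end{equation}
for every reduced word $P$. Hence $\pi_T^*(\sigma_0^\lib)\to\sigma_0^\fr$ as $T\to\infty$. This limit is the definition of $\sigma_0^\fr$ in \cite{U2}.

For $\tau\in\mathcal T$, consider the seminorm on $\mathcal W$ defined by
\[
|W|_\tau^2=\sum_{k=1}^n\int_0^\infty\|G_s^{(k)}(W)\|_2^2\,ds .
\]
If $K>0$ and $|W|_\tau,|W^*|_\tau\le K$, then
\begin{equation}\label{test}
|\tau(W)-\sigma_0^\lib(W)|^2\le2K^2\,I^\lib_{\sigma_0,\infty}(\tau).
\end{equation}
To see this, put $\Delta=\tau(W)-\sigma_0^\lib(W)$ and $\lambda=\bar\Delta/K^2$. The self-adjoint test polynomial $(\lambda W+\bar\lambda W^*)/2$ gives
\[
I^\lib_{\sigma_0,\infty}(\tau)\ge\mathrm{Re}(\lambda\Delta)-\tfrac12|\lambda|^2K^2=\frac{|\Delta|^2}{2K^2}.
\]

The decay of the derivative is a second application of Lemma \ref{L-center}.

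\begin{lemma}\label{L-grad}
Suppose that $I^\lib_{\sigma_0,\infty}(\tau)<+\infty$. For every reduced word $P$ and all $s,T\ge0$,
\[
\sum_{k=1}^n\|G_s^{(k)}(\pi_T(P))\|_\infty\le K(P)\,\mathbf 1_{[0,T]}(s)\,e^{-(T-s)/2}.
\]
Consequently $|\pi_T(P)|_\tau\le K(P)$.
\end{lemma}

\begin{proof}
For $s>T$ the derivations vanish on $\pi_T(\mathcal P)$. Let $s\le T$ and write $v_i=v_i(T-s)$. For $Q\in\mathcal P_i$ we have
\begin{equation}\label{inner}
\delta_s^{(k)}\pi_T(Q)=\delta_{i,k}\big(\pi_T(Q)v_k\otimes v_k^*-v_k\otimes v_k^*\pi_T(Q)\big),
\end{equation}
because both sides are derivations in $Q$ that agree on the generators. It follows that $\mathfrak D_s^{(k)}\pi_T(Q)=0$, and likewise for $Q^*$. Letting $K\searrow0$ in \eqref{test}, we obtain
\begin{equation}\label{marginal}
\tau(\pi_T(Q))=\sigma_0^\lib(\pi_T(Q))=\sigma_0(Q)\qquad(Q\in\mathcal P_i,\ T\ge0).
\end{equation}

Let $P=Q_1\cdots Q_m$. Put $a_\ell=\pi_s(Q_\ell)$ if $i_\ell\le n$, and $a_\ell=\pi_T(Q_\ell)$ if $i_\ell=n+1$. These elements of $\mathcal N(\tau)$ are centered by \eqref{marginal}, and $\|a_\ell\|_\infty\le\|Q_\ell\|_\infty$. Moreover,
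\[
b_\ell:=\Pi^s(\pi_T(Q_\ell))=v_{i_\ell}a_\ell v_{i_\ell}^* .
\]
The Leibniz rule and \eqref{inner} give
\[
\Pi^s\big(\mathfrak D_s^{(k)}\pi_T(P)\big)=\sum_{\ell:\,i_\ell=k}\big[v_k^*\,b_{\ell+1}\cdots b_m\,b_1\cdots b_{\ell-1}\,v_k,\ a_\ell\big].
\]
Let $y\in\mathcal N(\tau)$. Using $\tilde\tau([z,a]y)=\tilde\tau(z[a,y])$ and the trace property, we get
\[
\tilde\tau\big(G_s^{(k)}(\pi_T(P))\,y\big)=\sum_{\ell:\,i_\ell=k}\tilde\tau\big(b_1\cdots b_{\ell-1}\,(v_k[a_\ell,y]v_k^*)\,b_{\ell+1}\cdots b_m\big).
\]
The commutator $[a_\ell,y]$ is a \emph{centered} element of $\mathcal N(\tau)$, and $\|[a_\ell,y]\|_1\le2\|a_\ell\|_\infty\|y\|_1$. So Lemma \ref{L-center} applies to every summand and bounds its modulus by
\[
m^{-1}K(P)\,e^{-(T-s)/2}\,\|y\|_1 .
\]
For each $k$ take the supremum over $\|y\|_1\le1$, and then sum over $k$. There are at most $m$ summands altogether, which proves the first assertion. The second follows from $\|\cdot\|_2\le\|\cdot\|_\infty$ and $\int_0^Te^{-(T-s)}ds\le1$.
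\end{proof}

We can now prove \cite[Theorem 5.3]{U2}, together with a quantitative form of it.

\begin{theorem}\label{T-min}
For every $\sigma\in\mathcal S$ and every reduced word $P$,
\begin{equation}\label{main}
|\sigma(P)|^2\le2K(P)^2\,J^\lib_{\sigma_0,\infty}(\sigma).
\end{equation}
Moreover, the following conditions are equivalent:
\begin{itemize}
\item[(1)] $\sigma=\sigma_0^\fr$;
\item[(2)] $J^\lib_{\sigma_0}(\sigma)=0$;
\item[(3)] $J^\lib_{\sigma_0,\infty}(\sigma)=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $I=I^\lib_{\sigma_0,\infty}$. Lemma \ref{L-grad} for $P$ and $P^*$, combined with \eqref{test} and \eqref{libdecay}, gives
\[
|\pi_T^*(\tau)(P)|\le K(P)\big(e^{-T/2}+\sqrt{2I(\tau)}\big)
\]
for all $\tau\in\mathcal T$ and $T\ge0$; the case $I(\tau)=+\infty$ is trivial. If $c<|\sigma(P)|$, then $O=\{\sigma'\in\mathcal S\mid|\sigma'(P)|>c\}$ is an open neighborhood of $\sigma$, and
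\[
c\le K(P)\big(e^{-T/2}+\sqrt{2I[T;O]}\big).
\]
Letting $T\to\infty$ and then $c\nearrow|\sigma(P)|$ proves \eqref{main}.

(3) $\Rightarrow$ (1): By \eqref{main}, $\sigma$ vanishes on all reduced words.

(2) $\Rightarrow$ (3): This follows from \eqref{order}.

(1) $\Rightarrow$ (2): The state $\sigma_0^\lib$ is the distribution of the process $u_i(t)x_{ij}u_i(t)^*$. Here the $x_{ij}$ have distribution $\sigma_0$, $u_{n+1}=1$, and $u_1,\dots,u_n$ are $*$-free free unitary Brownian motions, $*$-free from the $x_{ij}$. Passing to $(\sigma_0^\lib)^s$ replaces $u_i(t)$ by $v_i((t-s)\vee0)u_i(s\wedge t)$. By the increment property in the glossary, this does not change the joint distribution. So $(\sigma_0^\lib)^s=\sigma_0^\lib$ for all $s$. Hence every $I^\lib_{\sigma_0,t}(\sigma_0^\lib,W)$ is non-positive, and $I^\lib_{\sigma_0}(\sigma_0^\lib)=0$. By \eqref{libdecay}, any open $O\ni\sigma_0^\fr$ contains $\pi_T^*(\sigma_0^\lib)$ for all large $T$, and then $I^\lib_{\sigma_0}[T;O]=0$. Therefore $J^\lib_{\sigma_0}(\sigma_0^\fr)=0$.
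\end{proof}

\begin{thebibliography}{99}

\bibitem{ATW} M.~Arnaudon, A.~Thalmaier and F.-Y.~Wang, Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below. \emph{Bull. Sci. Math.} \textbf{130} (2006), 223--233.

\bibitem{Ba} W.~Banaszczyk, New bounds in some transference theorems in the geometry of numbers. \emph{Math. Ann.} \textbf{296} (1993), 625--635.

\bibitem{Bi} P.~Biane, Free Brownian motion, free stochastic calculus and random matrices. In \emph{Free Probability Theory}, Fields Inst. Commun. \textbf{12}, Amer. Math. Soc., 1997, 1--19.

\bibitem{BCG} P.~Biane, M.~Capitaine and A.~Guionnet, Large deviation bounds for matrix Brownian motion. \emph{Invent. Math.} \textbf{152} (2003), 433--459.

\bibitem{DG} B.~K.~Driver and M.~Gordina, Integrated Harnack inequalities on Lie groups. \emph{J. Differential Geom.} \textbf{83} (2009), 501--550. arXiv:0711.4392.

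\bibitem{H} R.~S.~Hamilton, A matrix Harnack estimate for the heat equation. \emph{Comm. Anal. Geom.} \textbf{1} (1993), 113--126.

\bibitem{HMU} F.~Hiai, T.~Miyamoto and Y.~Ueda, Orbital approach to microstate free entropy. \emph{Internat. J. Math.} \textbf{20} (2009), 227--273.

\bibitem{KS} I.~Karatzas and S.~E.~Shreve, \emph{Brownian Motion and Stochastic Calculus}, 2nd ed. Springer, 1991.

\bibitem{LM} T.~L\'evy and M.~Ma\"ida, On the Douglas--Kazakov phase transition. \emph{ESAIM Proc. Surveys} \textbf{51} (2015), 89--121.

\bibitem{LY} P.~Li and S.-T.~Yau, On the parabolic kernel of the Schr\"odinger operator. \emph{Acta Math.} \textbf{156} (1986), 153--201.

\bibitem{U0} Y.~Ueda, Orbital free entropy, revisited. \emph{Indiana Univ. Math. J.} \textbf{63} (2014), 551--577.

\bibitem{U1} Y.~Ueda, Matrix liberation process I: Large deviation upper bound and almost sure convergence. \emph{J. Theoret. Probab.} \textbf{32} (2019), 806--847. arXiv:1610.04101.

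\bibitem{U2} Y.~Ueda, Matrix liberation process II: Relation to orbital free entropy. \emph{Canad. J. Math.} \textbf{73} (2021), 493--541. arXiv:1905.08013.

\bibitem{U3} Y.~Ueda, Matrix liberation process III: Unitary Brownian motion and martingale analysis. Preprint, 2026. arXiv:2603.25294.

\bibitem{V} D.~Voiculescu, The analogues of entropy and of Fisher's information measure in free probability theory, VI: Liberation and mutual free information. \emph{Adv. Math.} \textbf{146} (1999), 101--166.

\bibitem{W} F.-Y.~Wang, Logarithmic Sobolev inequalities on noncompact Riemannian manifolds. \emph{Probab. Theory Related Fields} \textbf{109} (1997), 417--424.

\end{thebibliography}

\end{document}
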